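\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bF{{\mathbf{F}}}
\def\bP{{\mathbf{P}}} \def\bA{{\mathbf{A}}}
\def\cO{{\mathcal{O}}} \def\cK{{\mathcal{K}}} \def\cE{{\mathcal{E}}}
\def\cP{{\mathcal{P}}} \def\cA{{\mathcal{A}}} \def\cW{{\mathcal{W}}}
\def\fp{{\mathfrak{p}}} \def\fm{{\mathfrak{m}}}
\def\cart{{\rm c}} \def\diff{{\rm d}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Prob{Prob}
\DeclareMathOperator*\mean{mean}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Class modules of cyclotomic function fields]{A power saving for class modules of cyclotomic function fields}
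\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a power saving for the even part of Taelman's class module of a cyclotomic function field, on average over the prime conductors of large degree in $\bF_q[t]$. If $q=p^r$ the exponent is less than $1/(2r)$ times the trivial one. In particular the analogue of the Kummer-Vandiver conjecture holds for more than $82\%$ of the eigenspaces. The proportion of exceptions tends to zero with $1/r$, and so does the proportion of irregular pairs. For conductors of fixed degree and $p$ large we show, without averaging, that almost all even eigenspaces vanish entirely and that almost all indices are regular.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the theorems}

Let $\ell$ be an odd prime and $h^+h^-$ the class number of $\bQ(\zeta_\ell)$. One has $\log h^-\sim\frac14\ell\log\ell$. The factor $h^+$, which is the index of the cyclotomic units, is expected to be far smaller. But the class number formula and the known lower bounds for regulators only give
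\[
	h^+\leq (h^-)^{1+o(1)}.
\]
The size of $h^-$ also shows that asymptotically at most half of the Bernoulli numbers $B_2,B_4,\ldots,B_{\ell-3}$ are divisible by $\ell$. By reflection, the \emph{Kummer-Vandiver conjecture} fails for at most half of the even eigenspaces (see \cite{Washington} for these facts). To my knowledge neither the exponent $1$ nor the proportion $1/2$ has been improved, even on average over $\ell$. The results of \cite{Chen} and \cite{GuoTao} concern sparse sets of eigenspaces.

\bigskip

In this paper we pass both barriers for cyclotomic function fields.

Let $k$ be a field with $q=p^r$ elements, $p$ prime, and let $C$ be the Carlitz module over $A=k[t]$. Let $\fp\subset A$ be a prime of degree $d$. Denote by $L$ the splitting field of $C[\fp]$, by $R$ the integral closure of $A$ in $L$, and by
\[
	\chi\colon G=\Gal(L/k(t))\to(A/\fp)^\times
\]
the cyclotomic character, which is an isomorphism. Put $L_\infty=L\otimes_{k(t)}k((1/t))$. Taelman's \emph{class module} \cite{Taelman10} is the finite $A[G]$-module
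\[
	H=\frac{C(L_\infty)}{C(R)+\exp_C L_\infty}.
\]
A character of $G$ is \emph{odd} if it agrees with $\chi$ on $k^\times$, and \emph{even} otherwise. Accordingly $H=H^-\oplus H^+$. There are $q-2$ times as many even characters as odd ones, and statements about even characters tacitly assume $q>2$. By Angl\`es and Taelman \cite{AT15}, the order of $H^+$ is the index of Anderson's special points \cite{Anderson} in the module of units. It is thus the analogue of $h^+$.

Define the Bernoulli-Carlitz numbers by $z/\exp_C z=\sum BC_nz^n$. For $0<n<q^d-1$ divisible by $q-1$, Taelman's Herbrand-Ribet theorem \cite[Theorems 1 and 6]{Taelman12} states that
\begin{equation}\label{HR}
	(H/\fp H)(\chi^{1-n})\neq0\quad\text{if and only if}\quad\fp\mid BC_n.
\end{equation}
The analogue of the Kummer-Vandiver conjecture, raised in the same paper, is that the eigenspaces with $n$ not divisible by $q-1$ vanish. Counterexamples were found in \cite{AT13}. This leaves the problem of how many eigenspaces are nonzero, and of how large $H^+$ is.

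\begin{definition}
If $H^-\neq0$ we define $\delta(\fp)$ by
\[
	|H^+|=|H^-|^{(q-2)\delta(\fp)}.
\]
Among the $0<n<q^d-1$ not divisible by $q-1$, let $v(\fp)$ be the proportion with $(H/\fp H)(\chi^{1-n})\neq0$. Among those divisible by $q-1$, let $i(\fp)$ be the proportion with $\fp\mid BC_n$.
\end{definition}

As $d\to\infty$ the trivial bounds for $\delta$, $v$ and $i$ are $1$, $1/2$ and $1/2$, exactly as over $\bQ$. Put
\[
	\gamma=r\Big(1-\frac1p\Big),\qquad\kappa(x)=\frac{1-e^{-x}}{x}.
\]

\begin{theorem}\label{mainthm}
For every fixed $q=p^r$ we have
\begin{align*}
	\limsup_{d\to\infty}\ \mean_{\deg\fp=d}\ \delta(\fp)&\leq\kappa(4\gamma)<\frac1{2r},\\
	\limsup_{d\to\infty}\ \mean_{\deg\fp=d}\ v(\fp)&\leq\tfrac12\kappa(4\gamma)<\frac1{4r},\\
	\limsup_{d\to\infty}\ \mean_{\deg\fp=d}\ i(\fp)&\leq\tfrac12\kappa(\gamma)<\frac1r.
\end{align*}
\end{theorem}

For $q=3$, where half of the characters are even, this gives $|H^+|\leq|H^-|^{0.35}$ in geometric mean. For every $q>2$ the Kummer-Vandiver statement holds for more than $82\%$ of the eigenspaces, and for more than $99\%$ once $r\geq25$. We prove the theorem in section \ref{secoverview}, using results established in sections \ref{seccartier}--\ref{secruns}.

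The bounds of Theorem \ref{mainthm} do not tend to zero with $1/p$. In large characteristic a different method applies to each individual prime, provided the degree is bounded.

\begin{theorem}\label{thmlargep}
For every $d\geq2$ there are $c,c'>0$ such that for every $q=p^r$ and every prime $\fp$ of degree $d$:
\begin{enumerate}
\item the eigenspace $(A/\fp\otimes_kH)(\psi)$ is zero for all but a proportion $c'p^{-c}$ of the even characters $\psi$;
\item $i(\fp)\leq c'p^{-c}$.
\end{enumerate}
\end{theorem}

The first assertion concerns the whole class module, at all primes of $A$ at once. In the second one $p$ cannot be replaced by $q$: a single prime can divide a positive proportion of the Bernoulli-Carlitz numbers.

\begin{proposition}\label{propexample}
Let $p\geq7$ and $q\equiv1\pmod 3$, and let $\alpha\in k^\times$ be a non-cube. Then $t^3-\alpha$ divides $BC_n$ for at least $q^2/(24p)$ of the $q^2+q$ multiples $n$ of $q-1$ with $0<n<q^3-1$.
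\end{proposition}

These two results are proven in sections \ref{seccontiguity} and \ref{secodd}. Our methods fall short of the following.

\begin{question}
Do the three means in Theorem \ref{mainthm} tend to zero for every fixed $q$?
\end{question}

They also do not show that there are infinitely many regular primes.

\begin{remark}
We describe the eigenspaces of $H$ by matrices whose size is governed by a sum of $q$-adic digits. Such descriptions go back to Angl\`es, Pellarin and Tavares Ribeiro \cite{APT}. For a fixed digit sum, vanishing results for generic characters are proven in \cite{APT} and \cite{ATR}. In Theorem \ref{mainthm} the digit sum grows linearly with $d$.
\end{remark}

\begin{remark}
The closest earlier estimate is that of Luo and Hu \cite{LuoHu}. They rotate $q$-adic digits to bound the number of primes dividing $BC_{q^d-N}$ when $N$ has $o(\log d)$ nonzero digits. We treat all indices. The main observations are that the longest run of zeroes in a typical index already compensates for the size of the matrix, and that rotating $p$-adic digits gains a further factor $r$. The bound for $i(\fp)$ also needs a nonvanishing result, conjectured and partly proven by Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} and proven in general in \cite[Theorem 1.1]{LuoHu}. Section \ref{secnonvanishing} contains a short proof of the form we use, which like that of \cite{LuoHu} groups the digits cyclically.
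\end{remark}

\begin{remark}
Theorem \ref{thmlargep} uses the contiguity relations of hypergeometric integrals, as in Dwork \cite{Dwork}, reduced modulo $p$. Counting zeroes of a recurrence through their local patterns is a familiar device, see for example \cite{Methfessel}. Lemma \ref{lemmaodd} is modelled on the algebraic Mellin transform of Loeser and Sabbah \cite{LS}.
\end{remark}

\begin{remark}
The method of Theorem \ref{mainthm} also applies to the $p$-torsion of the ordinary class group of $R$, see section \ref{complement}.
\end{remark}

\section{A table of constants}

Table \ref{tab} lists the bounds of Theorem \ref{mainthm} for a few $q$, rounded upwards.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c|c|c}
 $q$ & $2$ & $3$ & $4$ & $9$ & $2^8$ & $2^{32}$\\
\hline
 $\delta$ & -- & $0.349$ & $0.246$ & $0.187$ & $0.063$ & $0.016$\\
 $v$ & -- & $0.175$ & $0.123$ & $0.094$ & $0.032$ & $0.008$\\
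 $i$ & $0.394$ & $0.365$ & $0.317$ & $0.277$ & $0.123$ & $0.032$
\end{tabular}
\smallskip
\caption{Upper bounds for the means of $\delta$, $v$ and $i$}\label{tab}
\end{table}

\section{Notation and conventions}

\emph{Primes.} We assume $d\geq2$. $F$ is an extension of $k$ of degree $d$, and $Z\subset F$ is the set of elements of degree $d$ over $k$. Averaging over $\fp$ is the same as averaging over its roots $\zeta\in Z$. We identify $A/\fp$ with $F$ by $t\mapsto\zeta$.

\emph{Eigenspaces.} For $0\leq b<q^d-1$ we write $H(\zeta,b)$ for the $\chi^b$-eigenspace of $F\otimes_kH$. It is an $F[t]$-module, and its quotient by $t-\zeta$ is $(H/\fp H)(\chi^b)$. We call $b$ \emph{odd} if $b\equiv1\pmod{q-1}$, and \emph{even} otherwise.

\emph{Digits.} Let $b=\sum_{j<d}b_jq^j=\sum_{n<rd}\beta_np^n$ be the expansions of $b$ in base $q$ and base $p$. We put
\[
	f_{\zeta,b}=\prod_{j<d}(\zeta^{q^j}-t)^{b_j},\qquad s=\sum_j b_j,\qquad m=\max\Big(0,\Big\lfloor\frac{s-q}{q-1}\Big\rfloor\Big).
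\]
Then $m\leq d-2$. We denote by $\mu=\mu(b)$ the least integer obtained from $b$ by a cyclic rotation of the $rd$ digits $\beta_n$.

\emph{Cartier operators.} $F[t]_{<n}$ is the space of polynomials of degree less than $n$. Let $Q$ be a power of $p$. Over any coefficient ring of characteristic $p$ we define the linear operator
\[
	\cart_Q\Big(\sum_n a_nt^n\Big)=\sum_na_{Qn+Q-1}t^n.
\]
It satisfies $\cart_Q(g(t^Q)h)=g\,\cart_Q(h)$. Moreover $\cart_q=\cart_p^r$, and $\cart_p$ kills derivatives. For a polynomial $f$ we put
\[
	S_f(h)=th+\cart_q(fh).
\]

\section{Overview of the proof}\label{secoverview}

In section \ref{seccartier} we translate the problem into linear algebra.

\begin{theorem}\label{thmmatrix}
Let $f=f_{\zeta,b}$. The dual of $H(\zeta,b)$ is isomorphic to the largest $S_f$-stable subspace of $F[t]_{<m}$, with $t$ acting as $S_f$. If $b$ is odd then this subspace is all of $F[t]_{<m}$.
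\end{theorem}

We then fix $b$ and let $\zeta$ vary. The following is proven in sections \ref{secrotation} and \ref{secnonvanishing}.

\begin{theorem}\label{thmcount}
Assume $m\geq1$.
\begin{enumerate}
\item If $b$ is even then $\sum_{\zeta\in Z}\dim_FH(\zeta,b)\leq\frac12m(m+1)\mu$.
\item If $b$ is odd then the number of $(\zeta,j)\in Z\times\bZ/d\bZ$ such that $\zeta^{q^j}$ is an eigenvalue of $t$ on $H(\zeta,b)$ is at most
\[
	dm\mu+|Z|\big(1+\log_q(q^d/\mu)\big).
\]
\end{enumerate}
\end{theorem}

Finally, in section \ref{secruns} we determine the typical size of $m$ and $\mu$.

\begin{theorem}\label{thmdigits}
Fix $q$, and choose $b$ uniformly at random in a given residue class modulo $q-1$. Put $Y=d\mu/q^d$. As $d\to\infty$, the ratio $m/d$ tends to $1/2$ in probability, $\Prob(Y<1/d)$ tends to $0$, and for every $y>0$
\[
	\limsup\ \Prob(Y>y)\leq e^{-\gamma y}.
\]
\end{theorem}

These three results imply the main theorem.

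\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem \ref{thmdigits}, for fixed $x>0$ we have
\begin{equation}\label{expectation}
	\mean_b\ \min(1,Y/x)=\int_0^1\Prob(Y>xu)\,\diff u\leq\kappa(x\gamma)+o(1)
\end{equation}
in every residue class. We will use that $|Z|\sim q^d$, and that $m/d$ is bounded and tends to $1/2$ in probability.

By definition $\delta(\fp)$ is the mean of $\dim H(\zeta,b)$ over even $b$, divided by the mean over odd $b$. By Theorem \ref{thmmatrix} the latter is independent of $\zeta$ and asymptotic to $d/2$. For even $b$, Theorems \ref{thmmatrix} and \ref{thmcount} give
\[
	\mean_\zeta\ \dim H(\zeta,b)\leq m\min\Big(1,\frac{(m+1)\mu}{2|Z|}\Big).
\]
So the mean of $\delta(\fp)$ is at most the mean of $\min(1,Y/4)$ plus $o(1)$, and (\ref{expectation}) gives the first bound.

The number of nonzero eigenspaces of $H^+/\fp H^+$ is at most $(\dim_kH^+)/d$. Hence $v(\fp)\leq(\frac12+o(1))\delta(\fp)$, which gives the second bound.

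By (\ref{HR}), the mean of $i(\fp)$ is, up to $o(1)$, the proportion of pairs $(\zeta,b)$ with $b$ odd for which $\zeta$ is an eigenvalue on $H(\zeta,b)$. Replacing $\zeta$ by $\zeta^{q^j}$ and rotating the $q$-adic digits of $b$ accordingly does not change $f_{\zeta,b}$. So this is also the proportion of triples $(\zeta,b,j)$ for which $\zeta^{q^j}$ is an eigenvalue. There are at most $m$ eigenvalues. For fixed $b$ with $Y\geq1/d$ the proportion is therefore at most
\[
	\min\Big(\frac md,\frac{m\mu}{|Z|}\Big)+O\Big(\frac{\log d}d\Big).
\]
The mean of this is at most that of $\frac12\min(1,Y)$ plus $o(1)$, and the third bound follows. The strict inequalities hold because $\kappa(x)<1/x$ and $\gamma\geq r/2$.
\end{proof}

\section{The class module and the Cartier operator}\label{seccartier}

Let $\cart$ be the $q$-Cartier operator on $\Omega_R$. By \cite[Theorem 6 and its proof]{Taelman12}, for every nonzero ideal $I\subset A$ the $k$-dual of $H/IH$ is naturally the kernel of
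\[
	1\otimes(t+\cart)-t\otimes1\quad\text{on}\quad A/I\otimes_k\Omega_R.
\]
Make $\Omega_R$ into an $A$-module by letting $t$ act as $t+\cart$. Since $A/I$ is isomorphic to its own dual, this kernel is isomorphic to the $I$-torsion of $\Omega_R$. So the dual of $H$ is isomorphic, as an $A[G]$-module, to the torsion submodule of $\Omega_R$.

\begin{proof}[Proof of Theorem \ref{thmmatrix}]
Let $\lambda$ generate $C[\fp](L)$ and consider the Gauss-Thakur sums
\[
	g_j=-\sum_{\sigma\in G}\chi(\sigma)^{-q^j}\otimes\sigma\lambda,\qquad g=\prod_jg_j^{b_j}.
\]
The $F[t]$-module $(F\otimes_kR)(\chi^b)$ is free with basis $g$, see \cite[\S 5]{AT15}. The trace identifies $\Omega_R$ with $\Hom_A(R,\Omega_A)$, so $(F\otimes_k\Omega_R)(\chi^{-b})$ is free with basis $\diff t/g$.

Extend $\cart$ and the $q$-th power map $\tau$ of $L$ by $F$-linearity. The Carlitz action of $t$ on $C[\fp]$ is also the action of an element of $G$, which gives $(t+\tau)g_j=\zeta^{q^j}g_j$. Hence $\tau g=fg$ and
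\[
	\cart\Big(\frac{h\,\diff t}g\Big)=\cart\Big(\frac{fh\,\diff t}{\tau g}\Big)=\frac{\cart_q(fh)\,\diff t}g.
\]
So the dual of $H(\zeta,b)$ is the union of the finite-dimensional $S_f$-stable subspaces of $F[t]$.

If $h$ has degree $n$ then $\deg\cart_q(fh)\leq(s+n+1)/q-1$. For $n\geq m$ this is less than $n+1$, so $S_fh$ has degree $n+1$. Thus every finite-dimensional stable subspace lies in $F[t]_{<m}$. If $m\geq1$ then
\begin{equation}\label{remainder}
	s+m=q(m+1)+s_0\quad\text{with}\quad0\leq s_0\leq q-2,
\end{equation}
and $S_f$ maps $F[t]_{<m}$ into $F[t]_{<m+1}$. The index $b$ is odd precisely when $s_0=0$. In that case the coefficient of $t^m$ in $S_fh$ is $1+(-1)^s=0$ times the coefficient of $t^{m-1}$ in $h$, so $F[t]_{<m}$ is stable.
\end{proof}

\section{Rotating the digits}\label{secrotation}

Fix $b$ with $m\geq1$. Choose $e$ such that $\mu=\sum_n\beta_np^{\langle n-e\rangle}$, where $\langle\cdot\rangle$ is the least nonnegative residue modulo $rd$. Consider
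\[
	f_\xi=\prod_{n<rd}\Big(\xi^{p^{\langle n-e\rangle}}-t^{p^{\,n\bmod r}}\Big)^{\beta_n}\in\bF_p[\xi,t].
\]
This polynomial has degree $\mu$ in $\xi$. It specializes to $f_{\zeta,b}$ at $\xi=\zeta^{p^e}$ and to $(-t)^s$ at $\xi=0$.

Given a linear map $S\colon F[t]_{<m}\to F[t]_{<m+1}$, write $Sh=S_0h+\ell(h)t^m$ with $\deg S_0h<m$. By Cayley-Hamilton, the largest $S$-stable subspace is the intersection of the kernels of the $\ell S_0^i$ with $i<m$. Its dimension is the corank of the matrix
\[
	\big(\ell S_0^i(t^j)\big)_{0\leq i,j<m}.
\]
We denote the determinant of this matrix by $\Delta(S)$. It is a polynomial of degree at most $m(m+1)/2$ in the entries of $S$.

\begin{lemma}\label{lemmazero}
If $b$ is even and $f=(-t)^s$ then $\Delta(S_f)\neq0$.
\end{lemma}

\begin{proof}
Let $1\leq a\leq m$. By (\ref{remainder}), $\cart_q(t^st^{m-a})$ is zero unless $a=s_0+1+qa'$ with $a'\geq0$, and then it equals $t^{m-a'}$. Since $s_0\geq1$ we have $a'<a-1$. So for nonzero $h\in F[t]_{<m}$ the order of $S_fh$ at $t=0$ is exactly one more than that of $h$. There is therefore no nonzero stable subspace in $F[t]_{<m}$.
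\end{proof}

For odd $b$ we need the following, which is proven in the next section. For $N=\sum c_lq^l$ in base $q$ put
\[
	f_N=\prod_l(x_l-t)^{c_l},\qquad x_l=X^{q^l},
\]
where $X$ is an indeterminate.

\begin{proposition}\label{propnonvanishing}
Let $N>0$ be divisible by $q-1$. If $h\in\bF_p(X)[t]$ is nonzero and $\cart_q(f_Nh)=h$, then $h(x_l)\neq0$ for all $l\geq0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmcount}]
Let $b$ be even. Then $\Delta(S_{f_\xi})$ is a polynomial in $\xi$ of degree at most $m(m+1)\mu/2$. It is nonzero by Lemma \ref{lemmazero}. The order of vanishing of a determinant is at least the corank of the matrix, so at $\xi=\zeta^{p^e}$ it vanishes to order at least $\dim H(\zeta,b)$. This proves the first assertion.

Let $b$ be odd and put $u_j=p^{\langle rj-e\rangle}$, so that $\xi^{u_j}$ specializes to $\zeta^{q^j}$. At most $1+\log_q(q^d/\mu)$ of the $u_j$ exceed $\mu$. For the other $j$, the determinant of $\xi^{u_j}-S_{f_\xi}$ on polynomials of degree less than $m$ has degree at most $m\mu$ in $\xi$. It suffices to show that it is nonzero.

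Let $e_0=e\bmod r$ and substitute $\xi=X^{p^{e_0}}$. Then $f_\xi=f_M$ with $M=p^{e_0}\mu$, and $\xi^{u_j}=x_l$ for some $l$ with $q^l\leq M$. If the determinant vanishes, there is a nonzero $h$ with
\[
	\cart_q(f_Mh)=(x_l-t)h.
\]
The digit sum of $M$ is $s>1$, so $N=M-q^l$ is a positive multiple of $q-1$. Let $l'\geq l$ be minimal such that the $l'$-th digit of $M$ is nonzero, and put $h'=h\prod_{n=l}^{l'}(x_n-t)$. Then
\[
	f_Nh'=f_Mh\prod_{n=l}^{l'-1}(x_n-t)^q=f_Mh\prod_{n=l+1}^{l'}(x_n-t^q).
\]
Hence $\cart_q(f_Nh')=h'$. As $h'(x_l)=0$, this contradicts Proposition \ref{propnonvanishing}.
\end{proof}

\section{Zeroes of a Cartier-invariant polynomial}\label{secnonvanishing}

To prove Proposition \ref{propnonvanishing} we show that no root of $h$ has $X$-adic valuation a power of $p$. Write $N=\sum\beta_np^n$ in base $p$, and for $0\leq i<r$ put
\[
	g_i=\prod_{n\equiv i\ (r)}(t-X^{p^n})^{\beta_n},\qquad T_i(h)=\cart_p(g_ih).
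\]
Then $f_N=\prod g_i(t^{p^i})$, and $T=T_{r-1}\cdots T_0$ is the operator $h\mapsto\cart_q(f_Nh)$. Put $n_0=\deg f_N/(q-1)$ and $pn_{i+1}=n_i+\deg g_i$. Since $n_0+\sum p^i\deg g_i=qn_0$, the $n_i$ are positive integers and $n_r=n_0$.

Let $w$ be a nondecreasing list of $n_i-1$ elements of $\bZ_{>0}\cup\{\infty\}$. For each $n\equiv i\pmod r$ add $\beta_n$ entries equal to $p^n$, which we call \emph{tokens}. Sort the resulting $pn_{i+1}-1$ entries, discard the last $p-1$, and cut the others into consecutive blocks of length $p$. Let $\Theta_i(w)$ be the list of block sums.

The maps $\Theta_i$ are monotone. So the iterates of $\Theta_{r-1}\cdots\Theta_0$ on $(\infty,\ldots,\infty)$ decrease, and become stationary. We obtain lists $w_i$, indexed by $\bZ/r\bZ$, with $\Theta_i(w_i)=w_{i+1}$.

\begin{lemma}\label{lemmaforest}
The finite entries of $w_i$ are distinct, and none is a power of $p$.
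\end{lemma}

\begin{proof}
Consider all tokens and all finite entries of all the $w_i$. Each lies in at most one block, and each finite entry of a $w_i$ is the sum of a block of $p$ strictly smaller ones. So they form a forest whose leaves are the tokens. Every finite entry of $w_i$ is thus a sum of at least two distinct tokens. Since $\beta_n<p$ no carries occur in this sum, and it is not a power of $p$.

Suppose that some finite value is repeated in one of the $w_i$, and let $x$ be the least such value. Then two blocks have sum $x$, so $x/p$ occurs $2p$ times among the tokens and the entries of $w_{i-1}$. At most $p-1$ of these are tokens. This contradicts the minimality of $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propnonvanishing}]
Let $\Sigma_i$ be the set of monic $h\in\bF_p[[X]][t]$ of degree $n_i-1$ such that, for all $j$, the valuation of the coefficient of $t^{n_i-1-j}$ is the sum of the first $j$ entries of $w_i$. This set is closed and nonempty. The roots of any $h\in\Sigma_i$ have valuations $w_i$.

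Let $h\in\Sigma_i$. By Lemma \ref{lemmaforest}, roots of $g_ih$ of equal finite valuation are equal, and their multiplicity is less than $p$. So in an elementary symmetric function of these roots, the nonzero terms of least valuation are all equal, and their number is a binomial coefficient prime to $p$. The valuation of the $j$-th such function is therefore the sum of the $j$ least valuations of roots. Up to sign, the coefficients of $T_ih$ are the functions with $p\mid j$. We conclude that $T_i\Sigma_i\subset\Sigma_{i+1}$.

Every fixed point of $T$ has degree at most $n_0-1$. The polynomials of degree less than $n_0-1$ are stable under $T$. Modulo $X$ the operator is nilpotent on them, since it sends each monomial to zero or to a monomial of higher degree. It follows that the fixed space has dimension at most one, and that $T^jh$ converges for $h\in\Sigma_0$. So the fixed space is spanned by an element of $\Sigma_0$. By Lemma \ref{lemmaforest} it has no root of valuation $q^l$.
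\end{proof}

\section{Runs of zeroes}\label{secruns}

\begin{proof}[Proof of Theorem \ref{thmdigits}]
Put $B=\lfloor\sqrt d\rfloor$. The number of $b$ in the given class with prescribed digits $\beta_n$ for $n\geq B$ is $p^B/(q-1)+O(1)$. At the cost of an error $o(1)$ in all probabilities, we may thus treat these digits as independent and uniform. The assertion about $m$ follows from the law of large numbers.

For any $M$, at most $rd(M+1)$ values of $b$ satisfy $\mu\leq M$. This gives $\Prob(Y<1/d)=O(1/d)$.

Let $x=y/d$ and define $l$ by $p^{-l-1}\leq x<p^{-l}$. Consider the event
\[
	E_n\colon\qquad\beta_n\neq0\quad\text{and}\quad\sum_{j=1}^{2l}\beta_{n-j}p^{-j}\leq x-p^{-2l}.
\]
It has probability $(1+o(1))(1-1/p)x$. If it occurs, the rotation of $b$ with leading digit $\beta_{n-1}$ is at most $xq^d$, so $Y\leq y$.

The event $E_n$ forces $\beta_{n-1}=\cdots=\beta_{n-l}=0$. So $E_n$ and $E_{n'}$ are disjoint if $0<|n-n'|\leq l$. If $|n-n'|>l$ they occur together with probability at most $p^{-2l}=O(x^2)$. Since $Bx\to0$ and $l=o(B)$, the probability that some $E_n$ occurs within a given block of $B$ consecutive digits is $(1+o(1))B(1-1/p)x$. There are $(1+o(1))rd/B$ disjoint blocks, and they are independent. The probability that no $E_n$ occurs is therefore at most $e^{-\gamma y}+o(1)$.
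\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\section{Contiguity relations}\label{seccontiguity}

We turn to Theorem \ref{thmlargep}. Now $\zeta$ is fixed and $b$ varies. Implied constants depend only on $d$. We may assume that $p$ is large in terms of $d$, and that $m\geq1$, so that $d\geq3$.

Write $b_j=b_j'+a_jq/p$ with $0\leq b'_j<q/p$ and $0\leq a_j<p$. Fix $b'$ and $m$. Let $|a|$ and $|b'|$ denote the sums of the coordinates, and put
\[
	y_j=\zeta^{q^{j+1}/p},\qquad\Pi=\prod_j(t-y_j),\qquad f_a=\prod_j(y_j-t)^{a_j}.
\]
The $y_j$ are distinct. We have
\[
	\cart_q(f_{\zeta,b}h)=\cart_p(f_a\,Qh),\qquad Qh=\cart_{q/p}\Big(h\prod_j(\zeta^{q^j}-t)^{b'_j}\Big).
\]
The operator $Q$ maps $F[t]_{<m}$ into $F[t]_{<m'}$, where $m'=\lfloor(|b'|+m)p/q\rfloor\leq d-1$.

Put $E=F[t]_{<d-1}$. Let $n=m+1$ in the even case and $n=m$ in the odd case, and define
\[
	W_a\colon E\to F[t]_{<n},\qquad h\mapsto\cart_p(f_ah)\bmod t^n.
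\]
In each case we define a polynomial $\Phi$ of degree at most $d^2$ on $\Hom(E,F[t]_{<n})$, a set $\cA$ of exponents, and an affine space $\Lambda$ over $F$.

\emph{Even case.} Let $\Phi(W)=\Delta(t+WQ)$, let $\cA=\{0,\ldots,p-1\}^d$, and let $\Lambda=\bA^d$. If $H(\zeta,b)\neq0$ then $\Phi(W_a)=0$. Note that $\Phi(0)=\pm1$.

\emph{Odd case.} By (\ref{remainder}), $q/p$ divides $|b'|+m$. So $m'\geq1$ and $|a|=p(m+1)-m'$. Let $\cA$ be the set of $a\in\{0,\ldots,p-1\}^d$ with this sum, and $\Lambda\subset\bA^d$ the hyperplane $\sum a_j=-m'$. Let $\Phi(W)=\det(\zeta-t-WQ)$, where $t$ acts modulo $t^m$. If $\zeta$ is an eigenvalue on $H(\zeta,b)$ then $\Phi(W_a)=0$.

For each $m$ there are at most $(q/p)^{\dim\Lambda}$ choices of $b'$. So Theorem \ref{thmlargep} follows from (\ref{HR}) and the next proposition.

\begin{proposition}\label{propzeros}
The number of $a\in\cA$ with $\Phi(W_a)=0$ is $O(p^{\dim\Lambda-c})$, where $c>0$ depends only on $d$.
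\end{proposition}

Put $\eps=(1,-1,0,\ldots,0)$ and
\[
	N_a=\sum_j\frac{(a_j+1)\Pi}{t-y_j}-\frac\Pi{t-y_1},\qquad\text{so that}\qquad\Big(\frac{f_a\Pi}{t-y_1}\Big)'=\frac{f_aN_a}{t-y_1}.
\]
We have $N_a(y_1)=a_1\Pi'(y_1)$. So if $a_1\neq0$, for every $h\in E$ there is a unique $M(a)h\in E$ such that
\[
	(t-y_1)M(a)h-(t-y_0)h\ \text{ is a scalar multiple of }N_a.
\]
The entries of $a_1M(a)$ are polynomials of degree at most one in $a$. As $\cart_p$ kills derivatives, we obtain the contiguity relation
\begin{equation}\label{contiguity}
	W_{a+\eps}=W_aM(a)\qquad(a,\ a+\eps\in\cA).
\end{equation}

Let $\cK$ be the function field of $\Lambda$ and $\sigma$ the automorphism given by $a\mapsto a+\eps$. Let $(\cO,\fm)$ be the valuation ring of $-\deg$ on $\cK$. Then $\sigma$ acts trivially on every $\fm^i/\fm^{i+1}$.

By a \emph{difference module} we mean a finite-dimensional vector space over $\cK$ or its completion $\hat\cK$, with a $\sigma$-semilinear bijection $\phi$ that maps some lattice into itself. On the reduction of that lattice $\phi$ is linear. We call its eigenvalues the \emph{residual eigenvalues}. By the usual Brauer-Nesbitt argument they do not depend on the lattice and are additive in exact sequences. Two modules without a common residual eigenvalue have no common nonzero subquotient, so every submodule of their direct sum is the direct sum of its two projections.

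The space $\cE=\cK\otimes E$ with $\phi=M\sigma$ is a difference module. The reduction of $M$ is obtained by replacing $N_a$ with $\sum a_j\Pi/(t-y_j)$, with $a$ generic in the vector space parallel to $\Lambda$. This is a generic polynomial of degree $d-1$ in the even case, and of degree $d-2$ in the odd case. Evaluating at its roots $\theta$ shows that the residual eigenvalues of $\cE$ are the elements
\[
	z_\theta=\frac{\theta-y_0}{\theta-y_1},
\]
together with $1$ in the odd case, where the coefficient of $t^{d-2}$ is preserved. The $z_\theta$ are algebraically independent over $F$.

Let $\cP$ be the space of polynomials of degree at most $d^2$ in $W$ with coefficients in $\cK$, and put
\[
	(\phi\Psi)(a,W)=\Psi(a+\eps,WM(a)).
\]
The residual eigenvalues of $\cP$ are monomials in the $z_\theta$. By (\ref{contiguity}) we have
\[
	(\phi^j\Phi)(a,W_a)=\Phi(W_{a+j\eps})\qquad(j\geq0,\ a,\ a+j\eps\in\cA).
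\]
Let $U\subset\cP$ be the span of the $\phi^j\Phi$ with $j\geq0$, and let $\rho$ be its dimension.

\begin{lemma}\label{lemmabasis}
If $0\leq j_1<\cdots<j_\rho<p$ then the $\phi^{j_i}\Phi$ form a basis of $U$.
\end{lemma}

\begin{proof}
The $\phi^j\Phi$ generate a lattice in $U$, and $\Phi$ is a cyclic vector in its reduction. Suppose that the $\phi^{j_i}\Phi$ are dependent in this reduction. Then some nonzero polynomial $P(x)=\sum c_ix^{j_i}$ is divisible by the characteristic polynomial of $\phi$. So $P$ has $\rho$ roots, counted with multiplicity, which are monomials in the $z_\theta$.

Choose a real valuation on the algebraic closure of $\cO/\fm$ for which the values of the $z_\theta$ are linearly independent over $\bQ$. Distinct monomials then belong to distinct edges of the Newton polygon of $P$. If $z$ is a root of multiplicity $e$ then
\[
	\sum_ic_iz^{j_i}j_i^l=0\qquad(0\leq l<e).
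\]
The $j_i$ are distinct modulo $p$. By Vandermonde's determinant, at least $e+1$ of the terms $c_iz^{j_i}$ therefore have minimal valuation. Two edges share at most an end point, so $P$ has at least $\rho+1$ terms. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemmapatterns}
Suppose that $U$ contains a family of elements $\Psi$ whose coefficients are polynomials on $\Lambda$ of degree $O(1)$, and that for every $a\in\cA$ one of them satisfies $\Psi(a,W_a)\neq0$. Then Proposition \ref{propzeros} holds.
\end{lemma}

\begin{proof}
Call $a\in\cA$ a \emph{zero} if $\Phi(W_a)=0$. Let $J<p$ and fix $0=j_1<\cdots<j_\rho\leq J$. After multiplication by $\prod_{l<j_i}(a_1-l)^{d^2}$, the coefficients of $\phi^{j_i}\Phi$ become polynomials of degree $O(J)$. By Lemma \ref{lemmabasis} and Cramer's rule there is a nonzero polynomial $D$ on $\Lambda$, of degree $O(J)$, such that every $D\Psi$ is a combination of these $\rho$ elements with polynomial coefficients.

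If all $a+j_i\eps$ are zeroes it follows that $D(a)=0$. Since $\cA$ injects into $\Lambda(\bF_p)$, this happens for $O(Jp^{\dim\Lambda-1})$ values of $a$. There are at most $J^{\rho-1}$ choices of the $j_i$.

For any remaining zero $a$ there are fewer than $\rho$ zeroes among $a,\ldots,a+J\eps$. The set $\cA$ is a union of $O(p^{\dim\Lambda-1})$ progressions with difference $\eps$, and each contains $O(p/J)$ such $a$. So the total number of zeroes is
\[
	O\big((J^\rho+p/J)\,p^{\dim\Lambda-1}\big).
\]
Take $J=\lfloor p^{1/(\rho+1)}\rfloor$, and note that $\rho\leq\dim\cP=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propzeros} in the even case]
The module $\cP$ is the direct sum of the constants and the polynomials without constant term. The first summand has residual eigenvalue $1$. The residual eigenvalues of the second are nontrivial monomials in the $z_\theta$. Hence $U$ contains the constant term $\Phi(0)=\pm1$, and Lemma \ref{lemmapatterns} applies.
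\end{proof}

\section{Odd characters in large characteristic}\label{secodd}

In the odd case $1$ is a residual eigenvalue of $\cE$, and more work is needed.

Let $\cW$ be the space of forms $g\,\diff t$ with $g\in\cK[t,1/\Pi]$ and $\deg g<p-1$. We call $\deg g$ the degree of the form. Put
\[
	\nabla u=\diff u+u\sum_j\frac{a_j\,\diff t}{t-y_j},\qquad x=\frac{t-y_0}{t-y_1}.
\]
The $a_j\in\cK$ do not lie in $\bF_p$, so $\nabla$ lowers the order at each $y_j$ by exactly one. If $m'<\deg u<p$ then $\nabla u$ has degree $\deg u-1$. By reduction of poles,
\[
	\cW=\cE\,\diff t\ \oplus\ \{\nabla u:u\in\cK[t,1/\Pi],\ \deg u<p\}.
\]
The operator $\phi=x\sigma$ on $\cW$ preserves the second summand, and induces $M\sigma$ on the quotient $\cE$.

Let $\res(g\,\diff t)$ be the coefficient of $t^{-1}$ in the expansion at infinity of
\[
	(-1)^{p(m+1)-m'}\,g\,t^{-m'}\prod_j(1-y_j/t)^{a_j}.
\]
This only involves binomial coefficients $\binom{a_j}i$ with $i<p$. We have $\res\nabla u=0$ and $\res\phi=\sigma\res$. For $h\in E$ we write $\res(h)$ for $\res(h\,\diff t)$. Its value at $a\in\cA$ is the coefficient of $t^m$ in $\cart_p(f_ah)$, which is a polynomial of degree at most $m$.

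For $v\in\cE$ define $\Psi_v\in\cP$ by
\[
	\Psi_v(a,W)=(Wv)(\zeta)+\zeta^m\res(v).
\]
Then $\phi\Psi_v=\Psi_{\phi v}$, and for $h\in E$ and $a\in\cA$ we have
\begin{equation}\label{psivalue}
	\Psi_h(a,W_a)=\cart_p(f_ah)(\zeta).
\end{equation}

\begin{lemma}\label{lemmaodd}
We have $\Psi_v\in U$ for all $v\in\cE$.
\end{lemma}

\begin{proof}
Let $\cE'\subset\cE$ be the submodule of those $v$ with $\Psi_v\in U$. We first show that $\res$ does not vanish on $\cE'$.

The kernel $\cE_0$ of $\res$ has residual eigenvalues $z_\theta\neq1$. So $\phi-1$ is bijective on $\hat\cK\otimes\cE_0$, and there is a $v_0\in\hat\cK\otimes\cE$ with $\phi v_0=v_0$ and $\res v_0=1$. The module $\hat\cK\otimes\cP$ is the direct sum of the polynomials in $Wv_0$ and the polynomials that vanish when $W\cE_0=0$. These summands have no common residual eigenvalue. So $\hat\cK\otimes U$ contains the first component of $\Phi$. This component is $W\mapsto\Phi(W\pi)$, where $\pi(v)=\res(v)v_0$.

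For $h\in F[t]_{<m}$, comparing leading coefficients shows that $\res(Qh)$ is minus the coefficient of $t^{m-1}$ in $h$. So $t+W\pi Q$ is the companion matrix of $t^m+Wv_0$, and $\Phi(W\pi)=\Psi_{v_0}$. Hence $v_0\in\hat\cK\otimes\cE'$, and there is a $v\in\cE'$ with $\res v\neq0$. The space $U$ is spanned by the $\phi^j\Phi$ with $j<\rho$. By Cramer's rule we may therefore take the coordinates of $v$ to be polynomials of degree $O(1)$.

Write $\cK=\cK_0(a_0)$ with $\cK_0=F(a_2,\ldots,a_{d-1})$. Then $\nabla u=a_0u\,\diff x/x+\nabla_0u$, where $\nabla_0$ is defined over $\cK_0$. Define an operator on forms by
\[
	\partial(u\,\diff x/x)=-\nabla_0u.
\]
For $\eta$ of degree less than $p-2$, the forms $\partial\eta$ and $a_0\eta$ have the same image in $\cE$.

Let $\cW'$ be the set of forms in $\cW$ that are defined over $\cK_0$ and have image in $\cE'$. On these forms $\phi$ is multiplication by $x$, so $\cW'$ is a module over $\cK_0[x,x^{-1}]$. Write $v=\sum a_0^iv_i$ with $v_i\in\cK_0\otimes E$, and put $\eta=\sum\partial^i(v_i\,\diff t)$. Then $\eta\in\cW'$ and $\res\eta\neq0$, so the degree of $\eta$ is at least $m'-1$. Its numerator and denominator have degree $O(1)$ in $t$.

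As $p$ is large, $\partial^i\eta\in\cW'$ for $i=O(1)$. Each of these applications of $\partial$ raises the degree by exactly one. It also lowers by exactly one the order of any zero at a finite point other than $y_0$ and $y_1$. So boundedly many $\partial^i\eta$ have no common zero at such a point, and one of them has degree at least $d-2$. Now $\cK_0[x,x^{-1}]$ is the coordinate ring of $\bP^1-\{y_0,y_1\}$. The fractional ideal generated by these forms thus contains $h\,\diff t$ for every $h\in E$. We conclude that $\cE'=\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propzeros} in the odd case]
By (\ref{psivalue}) and Lemmas \ref{lemmapatterns} and \ref{lemmaodd}, it suffices to find for every $a\in\cA$ an $h\in E$ with $\cart_p(f_ah)=1$.

The ideal $\cart_p(f_aF[t])$ contains $\cart_p(\Pi^p/(t-y_j))=\prod_{i\neq j}(t-y_i^p)$ for all $j$, so it is the unit ideal. Choose $h$ of least degree with $\cart_p(f_ah)=1$, and suppose that $\deg h\geq d-1$. Then $e=\deg f_ah$ is at least $p$. If $p$ divides $e+1$ then $\cart_p(f_ah)$ has positive degree, which is absurd. Otherwise we can lower the degree of $h$ by subtracting from $f_ah$ a multiple of $(f_a\Pi t^{\deg h-d+1})'$. So $h\in E$.
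\end{proof}

This completes the proof of Theorem \ref{thmlargep}.

\begin{proof}[Proof of Proposition \ref{propexample}]
A root $\zeta$ of $t^3-\alpha$ satisfies $\zeta^q=\omega\zeta$ with $\omega$ a primitive cube root of unity. We have
\[
	\exp_Cz=z+\frac{z^q}{t^q-t}+\frac{z^{q^2}}{(t^{q^2}-t)(t^q-t)^q}+\cdots.
\]
Put $u=-z^{q-1}/(\zeta^q-\zeta)$. Modulo $z^{q^3-1}$ and modulo $\fp$ we find
\[
	\frac z{\exp_Cz}=\frac1{1-u-\omega u^{q+1}}.
\]
For $0\leq a,b<q$, Lucas' theorem shows that the coefficient of $u^{a+qb}$ is
\[
	\sum_{j\leq b}\binom{a+q(b-j)}j\omega^j=\sum_{j\leq b}\binom aj\omega^j.
\]
Take $a=a'+(p-1)q/p$ and $b=b'+\beta q/p$ with $0\leq a'\leq b'<q/p$ and $0\leq\beta<p$. The sum becomes
\[
	(1+\omega)^{a'}\sum_{i=0}^\beta(-\omega^{q/p})^i,
\]
which vanishes when $6$ divides $\beta+1$. This gives at least $\frac12\lfloor p/6\rfloor(q/p)^2\geq q^2/(24p)$ indices.
\end{proof}

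\section{Complement: the class group of $R$}\label{complement}

The literal translation of the Kummer-Vandiver conjecture concerns the $p$-torsion of $\Pic R$. It too holds for most eigenspaces when $r$ is large.

\begin{theorem}
Fix $q$ and a residue class modulo $q-1$. Among the pairs $(\fp,b)$ with $\deg\fp=d$ and $b$ in this class, the proportion with
\[
	\big(A/\fp\otimes_{\bF_p}(\Pic R)[p]\big)(\chi^{-b})\neq0
\]
is at most $\kappa(2\gamma)+o(1)$ as $d\to\infty$. In particular it is eventually less than $1/r$.
\end{theorem}

\begin{proof}
Let $b\neq0$ and $Th=\cart_q(f_{\zeta,b}h)$. By the Kummer sequence \cite[\S 6]{Taelman12} and the computation in section \ref{seccartier}, the eigenspace is the quotient of the fixed space of $T$ on $F[t]$ by $(F\otimes_\bZ R^\times)(\chi^{-b})$. The latter has dimension one if $q-1$ divides $b$, and zero otherwise.

Fixed points of $T$ have degree at most $s/(q-1)-1$. The space $V$ of polynomials of strictly smaller degree is stable under $T$. So the eigenspace vanishes whenever $\det(1-T\mid V)\neq0$.

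With $f_\xi$ in place of $f_{\zeta,b}$, this determinant is a polynomial of degree at most $(m+2)\mu$ in $\xi$. At $\xi=0$ the operator $T$ is nilpotent on $V$, so the polynomial is nonzero. The proportion of $\zeta\in Z$ for which it vanishes at $\zeta^{p^e}$ is thus at most $\min(1,(m+2)\mu/|Z|)$. We conclude by (\ref{expectation}) with $x=2$.
\end{proof}

\end{document}
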